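\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\f}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{{\rm i}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The order of the Weyl functional calculus for noncommuting self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\footnotesize
\noindent{\bf Abstract.} Let $A$ be an $n$-tuple of bounded self-adjoint operators. By Bernstein's theorem on absolutely convergent Fourier integrals, the Weyl calculus $\f\mapsto\f(A)$ is bounded on the Besov class $B^{n/2}_{\infty,1}(\R^n)$, and its order as a distribution is at most $[n/2]+1$. We prove that for $n\ge3$ both estimates are best possible, even for compact operators. For pairs the exponent $n/2=1$ is also sharp, but Bernstein's condition is not: the calculus is bounded on $B^1_{\infty,q}(\R^2)$ for all $q<2$. The proof uses Hilbert space factorizations of divided differences to construct linear pencils with prescribed rough eigenvalues.

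\medskip

\begin{center}
{\bf L'ordre du calcul fonctionnel de Weyl pour des op\'erateurs auto-adjoints qui ne commutent pas}
\end{center}

\noindent{\bf R\'esum\'e.} Le calcul de Weyl d'un $n$-uplet d'op\'erateurs auto-adjoints born\'es est continu sur la classe de Besov $B^{n/2}_{\infty,1}(\R^n)$, et son ordre est au plus $[n/2]+1$. Nous montrons que ces deux estimations sont optimales pour $n\ge3$. Pour $n=2$, l'exposant $1$ est optimal, mais le calcul est continu sur $B^1_{\infty,q}(\R^2)$ pour tout $q<2$.
\par}

\section{\bf Introduction}

If bounded self-adjoint operators $A_1,\dots,A_n$ commute, every bounded Borel function on $\R^n$ can be integrated against their joint spectral measure. If they do not, one has to choose an ordering of the factors and impose smoothness on the function. The choice that treats all real linear combinations $\xi\cdot A=\xi_1A_1+\dots+\xi_nA_n$ alike is the {\it Weyl calculus}
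\begin{equation}\label{weyl}
\f(A)\df\int_{\R^n}\widehat\f(\xi)\,e^{\ii\xi\cdot A}\,d\xi,
\qquad\text{where}\quad
\f(x)=\int_{\R^n}\widehat\f(\xi)\,e^{\ii\xi\cdot x}\,d\xi .
\end{equation}
Here $\f$ belongs to the Schwartz class $\mathcal S$.

For general tuples this calculus was developed in \cite{Ta} and \cite{An}; see also \cite{Ne} and the book \cite{Je}. The map $\f\mapsto\f(A)$ is an operator-valued distribution with compact support. Its {\it order} is the least integer $r\ge0$ for which $\|\f(A)\|\le\operatorname{const}\|\f\|_{C^r}$, where $\|\f\|_{C^r}=\max_{|\gamma|\le r}\|\partial^\gamma\f\|_{L^\infty}$. It follows from \cite{Br} that for Hermitian matrices the order is zero only if the matrices commute (see also \cite{Ri}). In \cite{SW} the scalar distribution $\f\mapsto\langle\f(A)\psi,\psi\rangle$ was studied as the {\it Wigner distribution} of $n$ observables in the state $\psi$. Its singularities were discussed there for matrices, and a rigorous theory in infinite dimensions was called for.

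We are concerned with the strength of these singularities, that is, with the following problem:

\smallskip
{\it How smooth must $\f$ be for $\f(A)$ to admit an estimate for all bounded self-adjoint tuples $A$?}
\smallskip

The classical sufficient condition uses only the fact that $e^{\ii\xi\cdot A}$ is unitary. By Bernstein's theorem, functions in $B^{n/2}_{\infty,1}(\R^n)$ are locally Fourier transforms of integrable functions. So the calculus is bounded on this class, and its order is at most $[n/2]+1$.

The worst examples that we know of in the literature are tuples of anticommuting symmetries; the Pauli matrices were treated in \cite{An}. For such tuples $e^{\ii\xi\cdot A}$ is expressed through the propagator of the wave equation, which loses $(n-1)/2$ derivatives (see \cite{Per} and \cite{Mi}). The resulting order is $[n/2]$. The exponent $(n-1)/2$ also suffices for the calculus based on the ordered products $e^{\ii\xi_1A_1}\cdots e^{\ii\xi_nA_n}$. In that case one variable can be handled by the spectral theorem, as in the theory of double operator integrals \cite{BS}. To our knowledge, the gap between $(n-1)/2$ and $n/2$ for the Weyl calculus has remained open.

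In this paper we close the gap and show that the correct exponent is $n/2$ for every $n\ge2$. For $n\ge3$ we obtain a two-sided estimate valid for arbitrary bounds on the Littlewood--Paley blocks of $\f$ (Theorem \ref{main}). It implies that $B^{n/2}_{\infty,1}$ is the largest admissible class in the scale $B^s_{\infty,q}$. We also show that the order $[n/2]+1$ is attained by a tuple of compact operators (Theorem \ref{order}). Pairs behave differently at the endpoint: their calculus is always bounded on $B^1_{\infty,q}(\R^2)$ for $q<2$ (Theorem \ref{pairs}). We do not determine whether the largest possible order for pairs is $1$ or $2$.

The lower estimates come from one construction, given in \S\,3. If the divided differences of a real function $b$ of $n-1$ variables factor through a Hilbert space, then $b(s)$ is an eigenvalue of a bounded pencil $s_1A_1+\dots+s_{n-1}A_{n-1}+A_n$, and the eigenvectors stay close to one fixed vector. In \S\,4 we choose $b$ at random.

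\section{\bf Besov classes and the Weyl calculus}

Throughout, $n\ge2$, $m=n-1$, and we write $\xi=(\xi',\xi_n)$ with $\xi'\in\R^m$. Hilbert spaces are separable, and $B_R$ is the closed ball of radius $R$ centered at the origin. Unless stated otherwise, positive constants $c$ and $C$ depend only on $n$ and on auxiliary functions that are fixed once and for all.

A tuple $A$ of self-adjoint operators is called {\it contractive} if $\|A_j\|\le1$ for all $j$. For such a tuple the distribution \eqref{weyl} is supported in $[-1,1]^n$. This follows from the Paley--Wiener--Schwartz theorem, see \cite{An} or \cite{SW}.

Fix a smooth radial function $\Phi$, nonincreasing in $|\xi|$, that equals $1$ for $|\xi|\le3/2$ and $0$ for $|\xi|\ge2$. Put $\Phi_0=\Phi$ and $\Phi_k(\xi)=\Phi(2^{-k}\xi)-\Phi(2^{1-k}\xi)$ for $k\ge1$. The {\it blocks} $\f_k$ of $\f$ are defined by $\widehat{\f_k}=\Phi_k\widehat\f$. The norm of $\f$ in $B^s_{p,q}(\R^n)$ is the $\ell^q$ norm of the sequence $\{2^{ks}\|\f_k\|_{L^p}\}_{k\ge0}$, see \cite{Pee}.

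Given a sequence $\omega=\{\omega_k\}_{k\ge0}$ of nonnegative numbers and $2\le p\le\infty$, put
$$
N_p(\omega)\df\sup\big\{\|\f(A)\|:~A\text{ is contractive},~\f\in\mathcal S,~\|\f_k\|_{L^p}\le\omega_k\text{ for all }k\big\}.
$$
In this notation the classical estimate reads as follows.

\begin{thm}\label{bern}
$N_p(\omega)\le C\sum_{k\ge0}2^{kn/2}\omega_k$. In particular, $\|\f(A)\|\le C\|\f\|_{C^{[n/2]+1}}$ for contractive $A$.
\end{thm}

\begin{proof}
Let $\chi\in C_c^\infty(\R^n)$ be equal to $1$ near $[-1,1]^n$, and let $g=\chi\f_k$. Bernstein's inequality gives $\|\partial^\gamma g\|_{L^2}\le C2^{k|\gamma|}\omega_k$ for $|\gamma|\le n$. Hence
$$
\|\f_k(A)\|=\|g(A)\|\le\|\widehat g\|_{L^1}\le C2^{kn/2}\big\|(1+2^{-k}|\xi|)^n\,\widehat g\big\|_{L^2}\le C2^{kn/2}\omega_k .
$$
It remains to sum over $k$. The second assertion follows from the inequality $\|\f_k\|_{L^\infty}\le C_r2^{-kr}\|\f\|_{C^r}$.
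\end{proof}

For a unit vector $\psi$, put
$$
f_{A,\psi}(\xi)\df\langle e^{\ii\xi\cdot A}\psi,\psi\rangle .
$$
For $v\in C_c^\infty(\R^n\setminus\{0\})$ and a bounded function $f$, put
$$
K^v_kf(x)\df(2\pi)^{-n}\int_{\R^n}v(2^{-k}\xi)f(\xi)e^{-\ii x\cdot\xi}\,d\xi .
$$
By Plancherel's theorem,
\begin{equation}\label{planch}
\|K^v_kf\|_{L^2}=(2\pi)^{-n/2}\|v(2^{-k}\cdot)f\|_{L^2}\le C2^{kn/2}\|v(2^{-k}\cdot)f\|_{L^\infty},
\end{equation}
where $C$ depends on the support of $v$.

We write $V^{(k)}(x)=2^{kn}V(2^kx)$. If $V=K^v_01$, then \eqref{weyl} shows that
\begin{equation}\label{conv}
K^v_kf_{A,\psi}(x)=\langle g_x(A)\psi,\psi\rangle,\qquad\text{where}\quad g_x(y)=V^{(k)}(x-y).
\end{equation}
If $u\in L^1$, $\f\in\mathcal S$ and $\widehat\f=v(2^{-k}\cdot)\widehat u$, then by Fubini's theorem
\begin{equation}\label{dual}
\langle\f(A)\psi,\psi\rangle=\int_{\R^n}u(x)\,K^v_kf_{A,\psi}(x)\,dx .
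\end{equation}

Fix now $w\in C^\infty_c(\R^n)$ such that $0\le w\le1$,
$$
\operatorname{supp}w\subset\{\xi:~\xi_n>1,~|\xi|<4/3\},
$$
and $w(rs,r)=1$ for $1.1\le r\le1.2$ and $|s|\le1/4$. Note that $|\xi'|<\xi_n$ on the support of $w$. We abbreviate $K_k^w$ to $K_k$.

\begin{lem}\label{test}
For every contractive tuple $A$ and every unit vector $\psi$,
$$
N_p(\omega)\ge c\sum_{k\ge0}\omega_k\|K_kf_{A,\psi}\|_{L^1(B_1)}.
$$
In particular, $N_p(\omega)\ge c\sum_{k\ge0}\omega_k$.
\end{lem}

\begin{proof}
Choose $u_k$ supported in $B_1$ such that $|u_k|\le1$ and $u_kK_kf_{A,\psi}=|K_kf_{A,\psi}|$ on $B_1$. Define $\f$ by
$$
\widehat\f=c\sum_{k\le J}\omega_k\,w(2^{-k}\cdot)\,\widehat{u_k}.
$$
On the support of $w(2^{-k}\cdot)$ we have $\Phi_k=1$, and the other $\Phi_j$ vanish. So the $k$th term corresponds to the $k$th block of $\f$. The $L^p$ norm of this block is at most $c\,\omega_k\|K_01\|_{L^1}\|u_k\|_{L^p}$, which does not exceed $\omega_k$ if $c$ is small. Apply \eqref{dual} and let $J\to\infty$.

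For the second assertion take $A=0$. Then $f_{A,\psi}=1$ and $\|K_k1\|_{L^1(B_1)}\ge\|K_01\|_{L^1(B_1)}>0$.
\end{proof}

\section{\bf Divided differences and eigenvalues of linear pencils}

For a real function $b$ on $\R^m$ we consider representations
\begin{equation}\label{fact}
b(s)-b(t)=\sum_{l=1}^m(s_l-t_l)\,\langle y_l(s),z_l(t)\rangle,\qquad s,t\in\R^m,
\end{equation}
where $y_l$ and $z_l$ take values in a Hilbert space $\K_l$. Let $[b]$ be the infimum of the numbers $M$ for which there is such a representation with $\|y_l(s)\|^2\le M$ and $\|z_l(s)\|^2\le M$ for all $l$ and $s$. Taking orthogonal sums, we see that
\begin{equation}\label{subadd}
\Big[\sum_kb_k\Big]\le\sum_k[b_k]
\end{equation}
for pointwise convergent series.

Representations of the form \eqref{fact} are the standard way to prove operator Lipschitz estimates. They were obtained for functions in $B^1_{\infty,1}(\R^m)$ in \cite{Pe} for $m=1$, in \cite{APPS} for $m=2$, and in \cite{NP} for all $m$. We need only the following case of these results, and we include a short proof.

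\begin{lem}\label{dd}
Let $\ell>0$, and suppose that $|\partial^\gamma b|\le\ell^{1-|\gamma|}$ on $\R^m$ for $|\gamma|\le m+2$. Then $[b]\le C$.
\end{lem}

\begin{proof}
The quantity $[b]$ does not change if $b$ is replaced by $\ell^{-1}b(\ell\,\cdot)$, so we may assume that $\ell=1$. Let $\chi\in C_c^\infty(\R^m)$ be equal to $1$ near the origin. Put
$$
F_{l,t}(x)=\chi(x)\int_0^1(\partial_lb)(t+\tau x)\,d\tau,\qquad h_l(x)=(1-\chi(x))\frac{x_l}{|x|^2}.
$$
Then $b(s)-b(t)=\sum_l(s_l-t_l)L_l(s,t)$, where
$$
L_l(s,t)=F_{l,t}(s-t)+\big(b(s)-b(t)\big)h_l(s-t).
$$
Integration by parts gives $|\widehat{F_{l,t}}(\eta)|\le C(1+|\eta|)^{-m-1}$ uniformly in $t$. Next, $h_l(x)=\sum_{k\ge1}2^{-k}g_l(2^{-k}x)$, where $g_l(x)=(\chi(x)-\chi(2x))x_l|x|^{-2}$ belongs to $C_c^\infty$. Hence $\widehat{h_l}\in L^1$. Therefore
$$
L_l(s,t)=\int_{\R^m}e^{\ii\eta\cdot s}e^{-\ii\eta\cdot t}\Big(\widehat{F_{l,t}}(\eta)+b(s)\widehat{h_l}(\eta)-b(t)\widehat{h_l}(\eta)\Big)\,d\eta .
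$$
Each of the three terms of the integrand is a product of a function of $(s,\eta)$ and a function of $(t,\eta)$. Both factors can be taken bounded by the square root of $C(1+|\eta|)^{-m-1}+|\widehat{h_l}(\eta)|$, which is an integrable function of $\eta$. This gives \eqref{fact} with $\K_l=L^2(\R^m;\C^3)$.
\end{proof}

The next theorem turns \eqref{fact} into a tuple of operators. Identities between Gram kernels similar to the one in its proof occur in the Hilbert space models of \cite{AMY} for boundary values of functions on the bidisk.

\begin{thm}\label{pencil}
Let $b$ be a real function on $\R^m$ with $\|b\|_{L^\infty}\le M$ and $[b]\le M$, and let $0<\delta<1$. Then there are self-adjoint operators $A_1,\dots,A_n$ with $\|A_j\|\le CM\delta^{-3/2}$ and a unit vector $\psi$ such that, for every $s\in\R^m$ with $|s|\le1$, the spectral measure of
$$
s_1A_1+\dots+s_mA_m+A_n
$$
with respect to $\psi$ has mass at least $1-\delta$ at the point $b(s)$.
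\end{thm}

\begin{proof}
Dividing $b$ by $2M$, we may assume that $|b|\le1$ and that \eqref{fact} holds with $\|y_l\|\le1$ and $\|z_l\|\le1$. For $|s|\le1$ put
$$
u(s)=\big(s,\,b(s),\,y_1(s),z_1(s),\dots,y_m(s),z_m(s)\big)\in\K\df\C^n\oplus\bigoplus_{l=1}^m(\K_l\oplus\K_l).
$$
Then $\|u(s)\|^2\le2n$. Let $J_l$ be the self-adjoint operator on $\K$ that acts by $(y,z)\mapsto\frac12(z,y)$ on $\K_l\oplus\K_l$ and vanishes on the other summands. Since $b$ is real, we can interchange $s$ and $t$ in \eqref{fact}, take complex conjugates, and average the two identities. This gives
\begin{equation}\label{sym}
b(s)-b(t)=\sum_{l=1}^m(s_l-t_l)\langle J_lu(s),u(t)\rangle .
\end{equation}

Consider the full Fock space $\F=\bigoplus_{k\ge0}\K^{\otimes k}=\C\Omega\oplus(\K\otimes\F)$, where $\Omega$ is the vacuum vector. Let $\varepsilon^2=\delta/(2n)$ and put
$$
\psi_s=\sum_{k\ge0}\varepsilon^ku(s)^{\otimes k}.
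$$
Then
\begin{equation}\label{psis}
\psi_s=\Omega\oplus\big(\varepsilon u(s)\otimes\psi_s\big),\qquad\langle\psi_s,\Omega\rangle=1,\qquad\|\psi_s\|^2\le(1-\delta)^{-1}.
\end{equation}
The self-adjoint operators $X_l=0\oplus(\varepsilon^{-2}J_l\otimes I)$ satisfy
\begin{equation}\label{Xl}
\langle X_l\psi_s,\psi_t\rangle=\langle J_lu(s),u(t)\rangle\,\langle\psi_s,\psi_t\rangle .
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis of $\C^n\subset\K$. Define $S_j$ by $S_j\Omega=0$ and $S_j(y\otimes g)=\varepsilon^{-1}\langle y,e_j\rangle g$ for $y\in\K$ and $g\in\F$. Then $\|S_j\|\le\varepsilon^{-1}$, and by \eqref{psis},
$$
S_l\psi_s=s_l\psi_s\quad(1\le l\le m),\qquad S_n\psi_s=b(s)\psi_s .
$$
Let $P$ be the orthogonal projection onto the closed span of the vectors $\psi_s$, $|s|\le1$. We put
$$
A_l=PX_lP\quad(1\le l\le m),\qquad A_n=P\Big(S_n-\sum_{l=1}^mX_lS_l\Big)P .
$$
These operators have norms at most $C\varepsilon^{-3}$, the first $m$ of them are self-adjoint, and
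\begin{equation}\label{eig}
A_n\psi_s=b(s)\psi_s-\sum_{l=1}^ms_lA_l\psi_s .
\end{equation}
By \eqref{eig}, \eqref{Xl} and \eqref{sym},
$$
\langle A_n\psi_s,\psi_t\rangle-\langle\psi_s,A_n\psi_t\rangle
=\Big(b(s)-b(t)-\sum_{l=1}^m(s_l-t_l)\langle J_lu(s),u(t)\rangle\Big)\langle\psi_s,\psi_t\rangle=0 .
$$
Thus $A_n$ is also self-adjoint. Equation \eqref{eig} says that $\psi_s$ is an eigenvector of $s_1A_1+\dots+s_mA_m+A_n$ with eigenvalue $b(s)$. By \eqref{psis}, the projection of $\Omega$ onto this eigenvector has squared norm at least $1-\delta$. So we can take $\psi=\Omega$.
\end{proof}

With a real function $b$ on $\R^m$ we associate the unimodular function
$$
f_b(\xi)\df\exp\big(\ii\,\xi_n\,b(\xi'/\xi_n)\big),\qquad\xi_n>0 .
$$
The following corollary transfers lower estimates from $f_b$ to operators. In it and below, $\{a_k\}_{k\ge0}$ denotes a finitely supported sequence of nonnegative numbers.

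\begin{cor}\label{transfer}
Let $M\ge1$ and $c_0>0$. There is a positive integer $\kappa=\kappa(n,M,c_0)$ with the following property. Suppose that
\begin{equation}\label{hyp}
\|b\|_{L^\infty}\le M,\qquad[b]\le M,\qquad\sum_ka_k2^{-kn/2}\|K_kf_b\|_{L^1(B_M)}\ge c_0\sum_ka_k .
\end{equation}
Then there are a contractive tuple $A$ and a unit vector $\psi$ such that
$$
\sum_ka_k2^{-kn/2}\|K_{k+\kappa}f_{A,\psi}\|_{L^1(B_1)}\ge\frac{c_0}2\sum_ka_k .
$$
\end{cor}

\begin{proof}
Let $\widetilde A$ and $\psi$ be given by Theorem \ref{pencil}. If $\xi=r(s,1)$ with $r>0$ and $|s|\le1$, then $|f_{\widetilde A,\psi}(\xi)-f_b(\xi)|\le2\delta$. By \eqref{planch} and the Cauchy--Schwarz inequality,
$$
\|K_kf_{\widetilde A,\psi}-K_kf_b\|_{L^1(B_M)}\le CM^{n/2}\delta\,2^{kn/2}.
$$
Fix $\delta$ so that $CM^{n/2}\delta\le c_0/2$. Then choose $\kappa$ so that $2^\kappa$ exceeds both $M$ and the bound for $\|\widetilde A_j\|$ in Theorem \ref{pencil}. The tuple $A=2^{-\kappa}\widetilde A$ is contractive, and
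$$
K_{k+\kappa}f_{A,\psi}(x)=2^{\kappa n}K_kf_{\widetilde A,\psi}(2^\kappa x).
$$
Hence $\|K_{k+\kappa}f_{A,\psi}\|_{L^1(B_1)}\ge\|K_kf_{\widetilde A,\psi}\|_{L^1(B_M)}$, and the result follows.
\end{proof}

\section{\bf A random phase function}

In this section $n\ge3$. We look for a function $b$ with $[b]<\infty$ whose kernels $K_kf_b$ are spread over sets of volume comparable to $1$ at all scales at once. Heuristically, the critical values of the functions $b(s)-x'\cdot s$ should then have positive measure. This is the phenomenon of Whitney's example \cite{Wh}, and it requires at least two variables $s_l$.

Let $\sigma=m/2+5/4$, and let $\gamma_j$ and $\gamma_j'$, $j\in\Z^m\setminus\{0\}$, be independent standard Gaussian variables. Put
$$
b=\sum_{k\ge0}b_k,\qquad b_k(s)=\sum_{2^k\le|j|<2^{k+1}}|j|^{-\sigma}\big(\gamma_j\cos(j\cdot s)+\gamma'_j\sin(j\cdot s)\big).
$$
We use the Salem--Zygmund inequality \cite[Ch.~6]{Ka}: if a centered Gaussian trigonometric polynomial in $m$ variables has degree at most $D$ and variance at most $\varsigma^2$ at each point, then the expectation of its maximum modulus is at most $C\varsigma\sqrt{\log(2+D)}$. It gives $\E\|b_k\|_{L^\infty}\le C\sqrt{k+1}\,2^{-5k/4}$. Consequently, the random variable
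$$
\|b\|_*\df\sum_{k\ge0}2^k\|b_k\|_{L^\infty}
$$
has finite expectation. Bernstein's inequality, Lemma \ref{dd} with $\ell=2^{-k}$, and \eqref{subadd} yield
\begin{equation}\label{star}
\|b\|_{C^1}+[b]\le C\|b\|_* .
\end{equation}

The variance estimate in the next proof is a form of local nondeterminism, a notion due to Berman \cite{Be}.

\begin{lem}\label{fourth}
$\E\|K_kf_b\|_{L^4}^4\le C2^{2kn}$ for all $k\ge0$.
\end{lem}

\begin{proof}
Put $\lambda=2^k$. Let $\Sigma$ be the set of quadruples $\xi^1,\dots,\xi^4$ in the support of $w(\cdot/\lambda)$ such that $\xi^1+\xi^2=\xi^3+\xi^4$. Write $\xi^i=r_i(s^i,1)$, so that $\lambda<r_i<4\lambda/3$ and $|s^i|<1$. Consider the functional
$$
\nu(g)=r_1g(s^1)+r_2g(s^2)-r_3g(s^3)-r_4g(s^4).
$$
It annihilates affine functions. The random variable $\nu(b)$ is centered Gaussian, and
$$
\Var\nu(b)=\sum_{j\ne0}|j|^{-2\sigma}\,|\nu(e^{\ii j\cdot s})|^2 .
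$$
Expanding the fourth power and using the formula $\E e^{\ii\nu(b)}=e^{-\Var\nu(b)/2}$, we obtain
\begin{equation}\label{quad}
\E\|K_kf_b\|_{L^4}^4\le\int_\Sigma e^{-\Var\nu(b)/2}\,d\xi^1d\xi^2d\xi^3 .
\end{equation}
Interchanging the pairs $(\xi^1,\xi^2)$ and $(\xi^3,\xi^4)$ preserves both the measure and the integrand. At the cost of a factor $2$, we may therefore restrict the integral to the quadruples with
$$
|s^3-s^4|\le\tau\df|s^1-s^2|,\qquad0<\tau\le2 .
$$
For fixed $\xi^1$ and $\xi^2$, introduce the quadratic form
$$
Q(h)=\tau^{5/2}h_n^2+\tau^{1/2}|h'-h_ns^1|^2,\qquad h\in\R^n .
$$
We claim that
\begin{equation}\label{nondet}
\Var\nu(b)\ge c\min\big\{Q(\xi^1-\xi^3),\,Q(\xi^1-\xi^4)\big\}.
\end{equation}

To prove this, fix $G\in C_c^\infty(\R^m)$ with support in $\{|u|<2\}$. For $0<d\le1$ put $g(s)=G((s-s^1)/d)$. This function is supported in $(-\pi,\pi)^m$, and its Fourier coefficients satisfy $|c_j|\le C_Ld^m(1+d|j|)^{-L}$ for every $L$. Hence $\sum_j|j|^{2\sigma}|c_j|^2\le Cd^{m-2\sigma}=Cd^{-5/2}$. Since $\nu(1)=0$, the Cauchy--Schwarz inequality gives
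\begin{equation}\label{CM}
\Var\nu(b)\ge c\,d^{5/2}|\nu(g)|^2 .
\end{equation}

The three annuli $\{d\le|s-s^1|<2d\}$ with $d=\tau/2,\ \tau/4,\ \tau/8$ are disjoint. Choose $d$ so that the corresponding annulus contains neither $s^3$ nor $s^4$. Note that $|s^2-s^1|\ge2d$. Put
$$
I=\{i\in\{3,4\}:~|s^i-s^1|<d\},\qquad h=\xi^1-\sum_{i\in I}\xi^i .
$$
Let $\chi$ be a fixed smooth function supported in $\{|u|<2\}$ and equal to $1$ for $|u|\le1$. For $G(u)=\chi(u)$ we have $\nu(g)=h_n$. For $G(u)=u_l\chi(u)$ we have
$$
\nu(g)=-d^{-1}\sum_{i\in I}r_i(s^i_l-s^1_l)=d^{-1}(h_l-h_ns^1_l).
$$
Thus \eqref{CM} implies that $\Var\nu(b)\ge cQ(h)$. This proves \eqref{nondet} if $I$ has exactly one element.

In the remaining cases $h=\xi^1$ or $h=-\xi^2$, and so $Q(h)\ge\tau^{5/2}\lambda^2$. The relation $\xi^1+\xi^2=\xi^3+\xi^4$ shows that the segments $[s^1,s^2]$ and $[s^3,s^4]$ intersect. Hence $|s^3-s^1|\le2\tau$, and
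$$
Q(\xi^1-\xi^3)=\tau^{5/2}(r_1-r_3)^2+\tau^{1/2}r_3^2|s^3-s^1|^2\le10\,\tau^{5/2}\lambda^2 .
$$
So \eqref{nondet} holds in these cases too.

We now integrate in \eqref{quad} first with respect to $\xi^3$. Since $\xi^1-\xi^4=\xi^3-\xi^2$, inequality \eqref{nondet} bounds this integral by
$$
2\int_{\R^n}e^{-cQ(h)}\,dh=C\tau^{-(m+5)/4}.
$$
Finally, $d\xi^i=r_i^m\,dr_i\,ds^i$, and therefore
$$
\E\|K_kf_b\|_{L^4}^4\le C\lambda^{2n}\iint_{|s^1|,|s^2|\le1}\frac{ds^1\,ds^2}{|s^1-s^2|^{(m+5)/4}} .
$$
The last integral converges, because $(m+5)/4<m$ for $m\ge2$.
\end{proof}

\begin{thm}\label{phase}
Let $n\ge3$. There are constants $M\ge1$ and $c_0>0$, depending only on $n$, such that for every finitely supported nonnegative sequence $\{a_k\}$ some real function $b$ satisfies \eqref{hyp}.
\end{thm}

\begin{proof}
Choose $M_0$ so that the event $\mathcal E=\{\|b\|_*\le M_0\}$ has probability at least $3/4$. By \eqref{planch}, $\|K_kf_b\|_{L^2}^2=c_12^{kn}$ with a constant $c_1>0$.

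The gradient of $\xi_nb(\xi'/\xi_n)$ is $(\nabla b(s),\,b(s)-s\cdot\nabla b(s))$, where $s=\xi'/\xi_n$. So on $\mathcal E$ the gradient of $w(2^{-k}\cdot)f_b$ is bounded by $C(1+M_0)$, in view of \eqref{star}. By Plancherel's theorem,
$$
\big\||x|\,K_kf_b\big\|_{L^2}\le C(1+M_0)2^{kn/2}.
$$
We can thus fix $M$ so large that on $\mathcal E$ we have $\|b\|_{L^\infty}\le M$, $[b]\le M$, and
$$
\|K_kf_b\|^2_{L^2(B_M)}\ge\tfrac12c_12^{kn}\quad\text{for all }k\ge0 .
$$

By Lemma \ref{fourth}, for each $k$ there is an event $\mathcal E_k$ of probability at least $3/4$ on which $\|K_kf_b\|_{L^4}^4\le C2^{2kn}$. On $\mathcal E\cap\mathcal E_k$, H\"older's inequality gives
$$
\|K_kf_b\|_{L^1(B_M)}\ge\frac{\|K_kf_b\|^3_{L^2(B_M)}}{\|K_kf_b\|^2_{L^4}}\ge c_22^{kn/2}.
$$
The event $\mathcal E\cap\mathcal E_k$ has probability at least $1/2$. Hence
$$
\E\Big(\mathbf 1_{\mathcal E}\sum_ka_k2^{-kn/2}\|K_kf_b\|_{L^1(B_M)}\Big)\ge\frac{c_2}2\sum_ka_k ,
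$$
and so some realization in $\mathcal E$ satisfies \eqref{hyp} with $c_0=c_2/2$.
\end{proof}

\section{\bf Functions of three or more self-adjoint operators}

We can now prove our main result.

\begin{thm}\label{main}
Let $n\ge3$ and $2\le p\le\infty$. For every sequence $\omega$ of nonnegative numbers,
$$
c\sum_{k\ge0}2^{kn/2}\omega_k\le N_p(\omega)\le C\sum_{k\ge0}2^{kn/2}\omega_k .
$$
\end{thm}

\begin{proof}
The upper estimate is Theorem \ref{bern}. Take $M$ and $c_0$ from Theorem \ref{phase}, and let $\kappa$ be the corresponding integer in Corollary \ref{transfer}. It depends only on $n$. Apply these two results with $a_k=2^{kn/2}\omega_{k+\kappa}$ for $0\le k\le J$ and $a_k=0$ for $k>J$. We obtain a contractive tuple $A$ and a unit vector $\psi$ for which Lemma \ref{test} gives
$$
N_p(\omega)\ge c\sum_{k=0}^J\omega_{k+\kappa}\|K_{k+\kappa}f_{A,\psi}\|_{L^1(B_1)}\ge\frac{c\,c_0}2\sum_{k=0}^J2^{kn/2}\omega_{k+\kappa}.
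$$
Letting $J\to\infty$ accounts for the terms $2^{kn/2}\omega_k$ with $k\ge\kappa$. The first $\kappa$ terms are covered by the second assertion of Lemma \ref{test}.
\end{proof}

\begin{cor}\label{besov}
Let $n\ge3$, $2\le p\le\infty$ and $1\le q\le\infty$. The inequality
$$
\|\f(A)\|\le\operatorname{const}\|\f\|_{B^s_{p,q}(\R^n)},\qquad\f\in\mathcal S,
$$
holds for all contractive tuples $A$ with a common constant if and only if either $s>n/2$, or $s=n/2$ and $q=1$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the inequality holds if and only if the sequence $\{2^{k(n/2-s)}\}_{k\ge0}$ belongs to $\ell^{q'}$, where $q'$ is the conjugate exponent.
\end{proof}

\section{\bf Functions of pairs of self-adjoint operators}

For $n=2$ the upper estimate in Theorem \ref{bern} can be improved. The reason is that the Wigner distribution of a pair is obtained by applying $(-\Delta)^{1/2}$ to a measure.

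We use the weak type inequality for the Littlewood--Paley square function \cite[Theorem 6.1.2]{Gr}: if $\widehat V\in C_c^\infty(\R^n\setminus\{0\})$ and $g\in L^1(\R^n)$, then
\begin{equation}\label{weak}
\Big|\Big\{x:~\sum_k|g*V^{(k)}(x)|^2>t^2\Big\}\Big|\le C_V\frac{\|g\|_{L^1}}t,\qquad t>0 .
\end{equation}
This remains true for finite measures in place of $g$. Indeed, it suffices to consider finitely many $k$. One can then convolve the measure with $G^{(j)}$, where $G=(2\pi)^{-n}\int\Phi(\xi)e^{\ii\xi\cdot x}d\xi$ and $j$ is large, without changing these terms.

The following lemma holds for every $n$. We will use it again in \S\,7.

\begin{lem}\label{sq}
Let $V_1,\dots,V_L$ be functions with $\widehat{V_i}\in C_c^\infty(\R^n\setminus\{0\})$, and let $\mu_1,\dots,\mu_L$ be complex Radon measures with $\int(1+|y|)^{-n}\,d|\mu_i|(y)\le D$. Suppose that functions $F_k$, $k\ge0$, satisfy
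$$
\|F_k\|_{L^2}\le C_0,\qquad|F_k|\le\sum_{i=1}^L\big|\mu_i*V_i^{(k)}\big| .
$$
Then for every set $\mathcal J$ of $J\ge1$ indices,
$$
\sum_{k\in\mathcal J}\|F_k\|_{L^1(B_3)}\le C(1+D)\sqrt J\,\log(2+J),
$$
where $C$ depends on $n$, $C_0$ and $V_1,\dots,V_L$.
\end{lem}

\begin{proof}
Put $S=\big(\sum_{k\in\mathcal J}|F_k|^2\big)^{1/2}$. The restriction of $\mu_i$ to $B_6$ has norm at most $CD$, and \eqref{weak} applies to it. If $x\in B_3$ and $|y|>6$, then $|V_i^{(k)}(x-y)|\le C2^{-k}|y|^{-n}$. So the rest of $\mu_i$ contributes at most $CD$ to $S$ on $B_3$. Together with the estimate $\|S\|_{L^2}^2\le C_0^2J$, this gives
$$
|\{x\in B_3:~S(x)>t\}|\le\min\big\{|B_3|,~CDt^{-1},~C_0^2Jt^{-2}\big\}.
$$
We integrate these three bounds over $(0,1)$, $(1,J)$ and $(J,\infty)$ respectively, and find that $\|S\|_{L^1(B_3)}\le C(1+D)\log(2+J)$. It remains to note that $\sum_{k\in\mathcal J}|F_k|\le\sqrt J\,S$.
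\end{proof}

\begin{thm}\label{pairs}
Let $n=2$ and $1\le q<2$. For every sequence $\omega$ of nonnegative numbers,
$$
c\,\sup_{k\ge0}2^k\omega_k\le N_\infty(\omega)\le C_q\Big(\sum_{k\ge0}(2^k\omega_k)^q\Big)^{1/q}.
$$
Thus the Weyl calculus of contractive pairs is uniformly bounded on $B^1_{\infty,q}(\R^2)$ for $q<2$, and it is not uniformly bounded on any Besov class $B^s_{\infty,q}(\R^2)$ with $s<1$.
\end{thm}

\begin{proof}
{\it The upper estimate.} The norm of an operator is at most twice its numerical radius. So it suffices to estimate $\langle\f(A)\psi,\psi\rangle$ for a contractive pair $A$ and a unit vector $\psi$. Put $f=f_{A,\psi}$.

Fix $v\in C_c^\infty(\R^2\setminus\{0\})$ equal to $1$ on the support of $\Phi(\xi)-\Phi(2\xi)$. We apply Theorem \ref{bern} to $\f_0$ and \eqref{dual} to the other blocks. This gives
\begin{equation}\label{sum}
|\langle\f(A)\psi,\psi\rangle|\le C\omega_0+\sum_{k\ge1}\omega_k\|K^v_kf\|_{L^1}.
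\end{equation}
By Theorem \ref{bern} and the support property, $\|g(A)\|\le C\|g\|_{C^2(B_2)}$. Hence \eqref{conv} shows that $|K_k^vf(x)|\le C|x|^{-4}$ for $|x|\ge3$. Therefore
\begin{equation}\label{rho}
\|K_k^vf\|_{L^1}\le C+2^k\rho_k,\qquad\text{where}\quad\rho_k=2^{-k}\|K^v_kf\|_{L^1(B_3)} .
\end{equation}

For a unit vector $\theta\in\R^2$, let $\mu_\theta$ be the spectral measure of $\theta\cdot A$ with respect to $\psi$. Thus $f(r\theta)=\int e^{\ii rs}\,d\mu_\theta(s)$. Define a positive measure $\mu$ on $\R^2$ by
$$
\int g\,d\mu=\frac1{2\pi}\int\!\!\int_\R\!\int_\R g(s\theta+t\theta^\perp)\,dt\,d\mu_\theta(s)\,d\theta,
$$
where $\theta$ runs over a half-circle. Then $\int(1+|y|)^{-2}d\mu(y)\le1$.

Let $V(x)=(2\pi)^{-2}\int|\xi|v(\xi)e^{-\ii x\cdot\xi}\,d\xi$. Fourier inversion in the direction $\theta^\perp$ gives
$$
\int_\R V^{(k)}(x-s\theta-t\theta^\perp)\,dt=\frac{2^{-k}}{2\pi}\int_\R|r|\,v(2^{-k}r\theta)\,e^{-\ii r(x\cdot\theta-s)}\,dr .
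$$
Integrating with respect to $\mu_\theta$ and $\theta$, and using polar coordinates, we obtain
$$
\mu*V^{(k)}=2^{-k}K_k^vf .
$$
By \eqref{planch}, Lemma \ref{sq} applies to $F_k=2^{-k}K^v_kf$. It shows that the sum of any $J$ of the numbers $\rho_k$ is at most $C\sqrt J\log(2+J)$. So the $J$th term of their nonincreasing rearrangement is at most $CJ^{-1/2}\log(2+J)$. Since $q'>2$, it follows that $\|\{\rho_k\}\|_{\ell^{q'}}\le C_q$. Now \eqref{sum}, \eqref{rho} and H\"older's inequality give the upper estimate.

\smallskip

{\it The lower estimate.} Let $k\ge3$ and $N=2^k$. Fix a nonzero function $\beta\in C_c^\infty(-\frac12,\frac12)$ with $0\le\beta\le1$. With independent random signs $\epsilon_j$, put
$$
b(s)=\frac1N\sum_{|j|\le N}\epsilon_j\beta(Ns-j).
$$
Then $\|b\|_{L^\infty}\le1$, and $[b]\le C$ by Lemma \ref{dd}. The summands have disjoint supports. Hence
$$
f_b=f^0+\ii\sum_j\epsilon_jg_j,\qquad g_j(\xi)=\sin\Big(\frac{\xi_2}N\,\beta\Big(N\frac{\xi_1}{\xi_2}-j\Big)\Big),
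$$
where $f^0$ does not depend on the signs. Consequently, for all $x$ and $j$,
$$
\E|K_kf_b(x)|\ge\big|\E\big(\epsilon_jK_kf_b(x)\big)\big|=|K_kg_j(x)| .
$$

Suppose that $0<|x_1|\le1/2$ and $|x_2|\le|x_1|/8$. Let $j$ be an integer nearest to $-Nx_2/x_1$. The function $w(\cdot/N)g_j$ is nonnegative. On its support we have $\xi=Nr(s,1)$, where $1<r<4/3$ and $|s-j/N|\le1/(2N)$. Therefore
$$
|s|\le\frac18+\frac1N\le\frac14,\qquad|x\cdot\xi|=Nr|x_1|\,\Big|s+\frac{x_2}{x_1}\Big|\le\frac43|x_1|<1 .
$$
It follows that
$$
|K_kg_j(x)|\ge\frac{\cos1}{(2\pi)^2}\,N^2\int_{1.1}^{1.2}\!\int_\R\sin\big(r\beta(Ns-j)\big)\,ds\,r\,dr\ge cN .
$$
Integrating over these $x$, we find a choice of signs for which $\|K_kf_b\|_{L^1(B_1)}\ge c2^k$.

Thus \eqref{hyp} holds, with absolute constants $M$ and $c_0$, for the sequence whose only nonzero term is $a_k=1$. Corollary \ref{transfer} and Lemma \ref{test} give $N_\infty(\omega)\ge c2^k\omega_{k+\kappa}$ for all $k\ge3$. The indices less than $\kappa+3$ are covered by the second assertion of Lemma \ref{test}.
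\end{proof}

\section{\bf The order of the Weyl calculus}

In this section we pass from uniform estimates to a single tuple. For even $n$, the statement about the order does not follow from Corollary \ref{besov}, because $B^{n/2}_{\infty,q}$ is not contained in $C^{n/2}$ for $q>1$.

\begin{thm}\label{order}
For every $n\ge3$ there is an $n$-tuple of compact self-adjoint operators whose Weyl calculus has order exactly $[n/2]+1$ and is unbounded on $B^{n/2}_{\infty,q}(\R^n)$ for every $q>1$. There is also a pair of compact self-adjoint operators whose Weyl calculus is unbounded on $B^s_{\infty,q}(\R^2)$ for all $s<1$ and all $q$.
\end{thm}

\begin{proof}
For a function space $X$, put
$$
\|A\|_X=\sup\{\|\f(A)\|:~\f\in\mathcal S,~\|\f\|_X\le1\}.
$$

Let $n\ge3$ and $r=[n/2]$. We first show that $\|A\|_{C^r}$ is unbounded on contractive tuples. Assume that $\|A\|_{C^r}\le D$ for all of them. Apply Theorem \ref{phase} and Corollary \ref{transfer} with $a_k=1$ for $0\le k<J$ and $a_k=0$ otherwise. We obtain a contractive tuple $A$ and a unit vector $\psi$ such that the functions $F_k=2^{-kn/2}K_kf_{A,\psi}$ satisfy
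$$
\sum_{k=\kappa}^{\kappa+J-1}\|F_k\|_{L^1(B_1)}\ge cJ .
$$
By the Hahn--Banach and Riesz theorems, there are measures $\mu_\gamma$ with $\sum_\gamma\|\mu_\gamma\|\le D$ such that
$$
\langle\f(A)\psi,\psi\rangle=\sum_{|\gamma|\le r}\int\partial^\gamma\f\,d\mu_\gamma,\qquad\f\in\mathcal S .
$$
Let $V=K_01$. Then \eqref{conv} gives
$$
F_k=\sum_{|\gamma|\le r}(-1)^{|\gamma|}\,2^{k(|\gamma|-n/2)}\,\mu_\gamma*(\partial^\gamma V)^{(k)} .
$$
Since $|\gamma|\le n/2$, and in view of \eqref{planch}, Lemma \ref{sq} applies. It yields $cJ\le C(1+D)\sqrt J\log(2+J)$, which is false for large $J$.

Now consider the following countable family of spaces. For $n\ge3$ it consists of $C^r$ and the classes $B^{n/2}_{\infty,1+1/i}$, $i\ge1$. For $n=2$ it consists of the classes $B^{1-1/i}_{\infty,1}$, $i\ge2$. For each space $X$ in the family, $\|A\|_X$ is unbounded on contractive tuples. This follows from the previous paragraph, Corollary \ref{besov} and Theorem \ref{pairs}.

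If finite rank orthogonal projections $P_j$ increase to $I$, then $\f(P_jAP_j)\to\f(A)$ strongly for every $\f\in\mathcal S$. So $\|A\|_X$ is already unbounded on contractive tuples of finite rank. Dilations are isomorphisms of $X$, and so it is also unbounded on finite rank tuples of norm at most $\varepsilon$, for each $\varepsilon>0$.

List the family as $X_1,X_2,\dots$ so that each space occurs infinitely often. Choose finite rank tuples $A^{[j]}$ of norm at most $1/j$ with $\|A^{[j]}\|_{X_j}\ge j$. The orthogonal sum $A=\bigoplus_jA^{[j]}$ consists of compact operators, and $\|A\|_X=\infty$ for every $X$ in the family. Each Besov class in the statement contains a member of the family, with continuous embedding. Finally, the order of $A$ is at most $[n/2]+1$ by Theorem \ref{bern}.
\end{proof}

By polarization and the uniform boundedness principle, for $n\ge3$ the tuple in Theorem \ref{order} has a pure state whose Wigner distribution has order exactly $[n/2]+1$.

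Two endpoint questions for pairs are left open. We do not know whether the Weyl calculus of every bounded self-adjoint pair is bounded on $C^1(\R^2)$, that is, whether the largest order for pairs is $1$ or $2$. Nor do we know whether it is always bounded on $B^1_{\infty,q}(\R^2)$ for some $q\ge2$.

\end{document}
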